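\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hmargin=2.8cm,vmargin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\hM}{\hat{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\RDist}{\mathcal{D}_{\mathrm{R}}}
\newcommand{\Rol}{\mathsf{Rol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Rolling Manifolds in Dimension Three:\\ Killing Transport and Non-Open Orbits}
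\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Chitour and Kokkonen on two three-dimensional Riemannian manifolds rolling without slipping or spinning. It says that, over an open dense part of a non-open orbit, the manifolds are locally isometric, or are matching contact manifolds, or are matching warped products. It also gives the dimensions of the orbits of such pairs. We first show that the tangent bundle of any orbit, modulo the rolling distribution, is generated from the difference of the curvatures by Killing transport. Each of the special manifolds in the theorem carries an explicit subbundle, of rank three or four, which is parallel for that transport. Both parts of the theorem then come from computing the sum of two such subspaces at one point.
\end{abstract}

\tableofcontents

\section{Introduction}

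This paper is concerned with two connected oriented Riemannian manifolds $(M,g)$ and $(\hM,\hat g)$ of dimension three which roll on each other without slipping or spinning. Completeness is not assumed. The picture to keep in mind is a ball on a table. A state consists of the two contact points and the relative orientation, and a path drawn on the ball determines the whole motion. The states that can be reached from a given one form its \emph{orbit}. The system is \emph{completely controllable} if there is only one orbit or, equivalently, if all orbits are open.

For surfaces, the orbits have dimension $2$ or $5$, and the first case requires the surfaces to be locally isometric; see Bryant and Hsu \cite{BH} and Agrachev and Sachkov \cite{AS}. Intrinsic models in higher dimensions were set up in \cite{CK} and \cite{GGMS}, and Grong \cite{Grong} obtained curvature conditions for controllability from the structure equations on frame bundles. When one manifold is a space form, the orbits are governed by a holonomy group \cite{CKsf}.

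In dimension three, Chitour and Kokkonen determined the local structure of all pairs having a non-open orbit, and the dimensions of the orbits of these pairs \cite[Theorems 7.1 and 7.2]{CK}; see also the memoir \cite{CKmem}. We know of no proof other than theirs, and we refer to it in the version \cite{CK}. It treats separately each rank of the difference of the curvatures, using normal forms in moving frames. For the dimensions, it constructs involutive distributions of rank $6$, $7$ and $8$ by computing all the brackets of their generators. In the warped case, one of them must also be extended across a set where the frames degenerate.

Our proof replaces these constructions by parallel transport for a linear connection. Section \ref{s:not} fixes the notations. In Section \ref{s:tools}, we prove a statement of Ambrose--Singer type \cite{AmS}: modulo the rolling distribution, the tangent bundle of an orbit is the smallest subbundle which is parallel for Killing transport and contains the difference of the curvatures. This bounds an orbit from above with no involutivity to check. It also bounds it from below, since an inclusion of parallel bundles at one point holds everywhere. In Section \ref{s:3D}, we state and prove the two theorems, treating contact manifolds and warped products together. Appendix \ref{s:app} proves the facts that we need about these manifolds. Besides elementary differential geometry, the only result used without proof is the Orbit Theorem.

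Several ingredients are not ours. Killing transport goes back to Kostant \cite{Kostant} and Geroch \cite{Geroch}. The description of rolling by differences of solder and connection forms comes from \cite{BH,Grong}. The bracket formulas of Lemma \ref{l:br} are equivalent to formulas of \cite{CK}, and the Killing transport equations appear in \cite{CGK} as the equations for symmetries of the rolling distribution. From \cite{CK} we also take the openness criterion in Corollary \ref{c:open}, and the plan of finding a unit vector field on $M$ about which one can spin without leaving the orbit. Our Lemma \ref{l:axis} is their Proposition 7.3, and our bundle $P$ corresponds to the vector fields of their Proposition 7.5. All of these are proved again below. What we add is the linear description of the orbits, its combination with the parallelism of $P$, and the direct construction of the unit vector field in Lemma \ref{l:find}.

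\section{Notations}\label{s:not}

Everything is smooth, and objects attached to $\hM$ carry a hat. We write $\la\cdot,\cdot\ra$ and $\times$ for the inner and cross products, and $e\otimes e$ for the map $X\mapsto\la X,e\ra e$. The curvature $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ of the Levi-Civita connection is encoded by the symmetric endomorphism $\cR$ of $TM$ such that
\[
R(X,Y)u=u\times\cR(X\times Y).
\]
For a unit vector $u$, the plane $u^\perp$ has sectional curvature $\la\cR u,u\ra$. By Schur's lemma, $\cR$ is scalar on a connected open set exactly when that set has constant curvature.

\emph{Killing transport} is parallel transport for the connection on $TM\oplus TM$ given by
\begin{equation}\label{e:D}
\D_X(s,w)=\big(\nabla_Xs+X\times w,\ \nabla_Xw+\cR(X\times s)\big).
\end{equation}

A \emph{warped product} $(I\times N,h_f)$ is given by an open interval $I$, a Riemannian surface $(N,h)$ and a positive function $f$ on $I$, with $h_f=dr^2+f(r)^2h$. Following \cite{CK}, a manifold is \emph{of class $\cM_\beta$} if it has an orthonormal frame $E_1,E_2,E_3$, called \emph{adapted}, such that
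\[
\nabla_{E_1}E_2=\beta E_3,\qquad \nabla_{E_2}E_2=0,\qquad \nabla_{E_3}E_2=-\beta E_1 .
\]
If the frame is positively oriented, this says that $\nabla_XE_2=\beta\,X\times E_2$. Exchanging $E_1$ and $E_3$ changes the sign of $\beta$.

We use the Orbit Theorem \cite{Sussmann}, \cite[Chapter 5]{AS} in the following form. An orbit of a distribution $\mathcal D$ is a connected immersed submanifold. Any two of its points are joined by a piecewise smooth curve in it tangent to $\mathcal D$. Its tangent spaces are spanned by the images of $\mathcal D$ under finite compositions of local flows of sections of $\mathcal D$. Orbits always carry their manifold topology.

\section{State Space and Computational Tools}\label{s:tools}

\subsection{Slip and Spin}

The state space $Q$ is the $9$-dimensional manifold of triples $q=(x,\hat x;A)$, where $A:T_xM\to T_{\hat x}\hM$ is an orientation preserving isometry. Let $\pi,\hat\pi$ be its projections to $M,\hM$, and let $E=\pi^*TM$. \emph{At the point $q$, we always identify $T_{\hat x}\hM$ with $E_q=T_xM$ by means of $A$.} Functions and tensors on either manifold are pulled back to $Q$ without change of name. The \emph{rolling curvature} is the symmetric endomorphism
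\[
\Rol=\cR-\hat\cR
\]
of $E$.

The bundle $E$ carries two pulled back metric connections $\nabla,\hat\nabla$, and $\theta=d\pi$ and $\hat\theta=d\hat\pi$ are $E$-valued $1$-forms on $Q$. Define the \emph{slip} $\sigma$ and the \emph{spin} $\omega$, also $E$-valued $1$-forms, by
\[
\sigma=\hat\theta-\theta,\qquad \hat\nabla_Zu=\nabla_Zu+\omega(Z)\times u,
\]
and put $\varphi=(\sigma,\omega)$. The curve $t\mapsto(x,\hat x;A\exp(t\,w\times))$ has spin $w$, so $(\theta,\sigma,\omega):TQ\to E\oplus E\oplus E$ is an isomorphism. The \emph{rolling distribution} is $\RDist=\ker\varphi$, and curves tangent to it are \emph{rolling curves}. Since $\theta=\hat\theta$ maps $\RDist$ onto $E$, the maps $\pi$ and $\hat\pi$ are submersions on every orbit.

The connections $\D$ and $\hat\D$ pull back to $E\oplus E$, and
\begin{equation}\label{e:diff}
(\D_Z-\hat\D_Z)(s,w)=\big(0,\Rol(\theta(Z)\times s)\big)\qquad\text{for }Z\in\RDist .
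\end{equation}

\begin{lemma}\label{l:br}
Let $Z,Z'$ be vector fields on an open subset of an orbit.
\begin{itemize}
\item[(i)] If $Z$ lies in $\RDist$, then $\varphi([Z,Z'])=\D_Z\big(\varphi(Z')\big)-\big(0,\Rol(\theta(Z)\times\hat\theta(Z'))\big)$.
\item[(ii)] If $\theta(Z)=\theta(Z')=0$, $\varphi(Z)=(0,v)$ and $\varphi(Z')=(s,w)$, where $v,s,w$ are local vector fields on $M$, then $\varphi([Z,Z'])=(v\times s,v\times w)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\sigma,\sigma'$ for $\sigma(Z),\sigma(Z')$, and likewise for the other forms. Subtracting the torsion equations $d^\nabla\theta=0$ and $d^{\hat\nabla}\hat\theta=0$, and comparing the curvatures of $\nabla$ and $\hat\nabla$, we obtain
\begin{align*}
\sigma([Z,Z'])&=\nabla_Z\sigma'-\nabla_{Z'}\sigma+\omega\times\hat\theta'-\omega'\times\hat\theta,\\
\omega([Z,Z'])&=\nabla_Z\omega'-\nabla_{Z'}\omega+\omega\times\omega'+\hat\cR(\hat\theta\times\hat\theta')-\cR(\theta\times\theta').
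\end{align*}
For (i), put $\sigma=\omega=0$ and $\theta'=\hat\theta'-\sigma'$. In (ii), the derivatives and the curvature terms vanish, $\hat\theta=0$ and $\hat\theta'=s$.
\end{proof}

\subsection{The Tangent Bundle of an Orbit}

From now on, $\cO$ is the orbit of a point $q_0=(x_0,\hat x_0;A_0)$. For $q\in\cO$, set
\[
H_q=\varphi(T_q\cO),\qquad V_q=\{w\in E_q : (0,w)\in H_q\}.
\]
Then $T\cO=\varphi^{-1}(H)$ and $\dim\cO=3+\rank H$. Exchanging $M$ and $\hM$ changes the signs of $\varphi$ and $\Rol$ and leaves $H$ and $V$ unchanged, so each statement below has a mirror version.

Call a subbundle of $(E\oplus E)|_\cO$ \emph{parallel} if its sections are preserved by $\D_Z$ for $Z$ in $\RDist$, that is, if it is invariant under $\D$-transport along rolling curves. An inclusion between parallel subbundles which holds at one point holds on all of $\cO$.

\begin{proposition}\label{p:H}
$H$ is the smallest parallel subbundle of $(E\oplus E)|_\cO$ which contains $0\oplus\im\Rol_q$ at every $q\in\cO$.
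\end{proposition}

\begin{proof}
Lemma \ref{l:br}(i), with $Z'$ in $\RDist$, gives $\im\Rol\subset V$. With $Z'$ arbitrary, it then shows that $H$ is parallel.

Let $F$ be another subbundle with the two properties. Then $F\cap H$ is invariant under transport, so it has constant rank, and we may assume that $F\subset H$. The subbundle $\Delta=\varphi^{-1}(F)$ of $T\cO$ contains $\RDist$, and $[\RDist,\Delta]\subset\Delta$ by Lemma \ref{l:br}(i). Hence the local flows of sections of $\RDist$ preserve $\Delta$. The Orbit Theorem gives $\Delta=T\cO$, that is, $F=H$.
\end{proof}

\begin{corollary}\label{c:open}
If $\Rol$ vanishes on $\cO$, then $\dim\cO=3$; otherwise $\dim\cO\geq6$. If $V=E$ on a non-empty open subset of $\cO$, then $\cO$ is open in $Q$.
\end{corollary}

\begin{proof}
If $\Rol$ vanishes, then $H=0$. If $(0,w)$ is a local section of $H$, then so is $\D_Z(0,w)=(\theta(Z)\times w,\nabla_Zw)$ for $Z$ in $\RDist$. One non-zero $w$ therefore gives $\rank H\geq3$, and a local frame of such $w$ gives $H=E\oplus E$.
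\end{proof}

\section{Non-Open Orbits in 3D}\label{s:3D}

\subsection{The Results and the Strategy of the Proof}

The first theorem lists the pairs which can have a non-open orbit.

\begin{theorem}[{\cite[Theorem 7.1]{CK}}]\label{t:1}
Suppose that $\cO$ is not open in $Q$. Then, for all $(x_1,\hat x_1;A_1)$ in an open dense subset of $\cO$, the points $x_1$ and $\hat x_1$ have neighbourhoods $U$ and $\hat U$ of one of the following kinds.
\begin{itemize}
\item[(a)] $U$ and $\hat U$ are isometric.
\item[(b)] $U$ and $\hat U$ are of class $\cM_\beta$, with the same $\beta>0$.
\item[(c)] $U$ and $\hat U$ are isometric to warped products $(I\times N,h_f)$ and $(I\times\hat N,\hat h_{\hat f})$, and on $I$ one has either
\begin{itemize}
\item[(A)] $f'/f=\hat f'/\hat f$, or
\item[(B)] $f''/f=\hat f''/\hat f=-K$ for a constant $K$.
\end{itemize}
\end{itemize}
\end{theorem}

The second one gives the dimensions of the orbits. Put $M^\circ=\pi(\cO)$ and $\hM^\circ=\hat\pi(\cO)$; these sets are open and connected.

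\begin{theorem}[{\cite[Theorem 7.2]{CK}}]\label{t:2}
Suppose that $\cO$ is not an integral manifold of $\RDist$.
\begin{itemize}
\item[(a)] Let $M$ and $\hM$ be of class $\cM_\beta$, $\beta\neq0$, with positively oriented adapted frames.
\begin{itemize}
\item[(A)] If $A_0E_2=\pm\hat E_2$, then $\dim\cO=7$.
\item[(B)] If $A_0E_2\neq\pm\hat E_2$ and one of $M^\circ,\hM^\circ$ has constant curvature, then $\dim\cO=7$.
\item[(C)] In the remaining cases, $\dim\cO=8$.
\end{itemize}
\item[(b)] Let $M=(I\times N,h_f)$ and $\hM=(\hat I\times\hat N,\hat h_{\hat f})$, with $x_0=(r_0,y_0)$ and $\hat x_0=(\hat r_0,\hat y_0)$.
\begin{itemize}
\item[(A)] If $A_0\partial_r=\partial_{\hat r}$, and $(f'/f)(r_0+t)=(\hat f'/\hat f)(\hat r_0+t)$ whenever both sides are defined, then $\dim\cO=6$.
\item[(B)] Assume that $f''=-Kf$ and $\hat f''=-K\hat f$ for one constant $K$.
\begin{itemize}
\item[(B1)] If $A_0\partial_r=\epsilon\,\partial_{\hat r}$ and $(f'/f)(r_0)=\epsilon\,(\hat f'/\hat f)(\hat r_0)$ for some $\epsilon=\pm1$, then $\dim\cO=6$.
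\item[(B2)] If one of $M^\circ,\hM^\circ$ has constant curvature, then $\dim\cO=6$.
\item[(B3)] In the remaining cases, $\dim\cO=8$.
\end{itemize}
\end{itemize}
\end{itemize}
\end{theorem}

In \cite{CK}, the conditions on $\beta$ and on the orientation of the frames in (a) are imposed in the proof rather than in the statement. Manifolds of class $\cM_0$ are locally products, and Remark \ref{r:or} shows that the orientation matters.

The following notion covers both families of special manifolds.

\begin{definition}
An \emph{axis} on a connected open set $U\subset M$ is a unit vector field $e$ such that
\begin{equation}\label{e:axis}
\nabla_Xe=T(X\times e),\qquad\text{where}\quad Ts=a\,e\times s+b\,s,
\end{equation}
for functions $a,b$ whose differentials vanish on $e^\perp$.
\end{definition}

Explicitly, $\nabla_Xe=a(X-\la X,e\ra e)+b\,X\times e$. Thus the field $E_2$ of a positively oriented adapted frame is an axis with $(a,b)=(0,\beta)$, and $\partial_r$ is an axis of a warped product with $(a,b)=(f'/f,0)$. Lemma \ref{l:app} shows that locally there are no others. In particular, $b$ is constant and $ab=0$. It also shows that, for some function $\mu$,
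\begin{equation}\label{e:curv}
\cR=K\,\id+\mu\,e\otimes e,\qquad K=b^2-a^2-e(a).
\end{equation}
In the two examples, $K=\beta^2$ and $K=-f''/f$ respectively.

To an axis we attach the subbundle
\[
P=\big\{(s,\,Ts+te) : t\in\R,\ s\in TU,\ \text{with } s\perp e\text{ if }b=0\big\}
\]
of $TU\oplus TU$. It has rank $3$ if $b=0$ and rank $4$ otherwise.

The strategy is to compare $H$ with $P+\hat P$. For Theorem \ref{t:1}, we find axes such that $P+\hat P\subset H$, which forces them to match. For Theorem \ref{t:2}, we show that $H$ is one of $P$, $\hat P$ and $P+\hat P$. The next two lemmas serve both proofs.

\begin{lemma}\label{l:P}
The bundle $P$ of an axis $e$ is $\D$-parallel. If $e\in V$ on an open subset of $\cO$, then $P\subset H$ on that subset.
\end{lemma}

\begin{proof}
We begin with three formulas which use only \eqref{e:axis}. By \eqref{e:D},
\begin{equation}\label{e:DP}
\D_X(0,e)=\big(X\times e,T(X\times e)\big),\qquad \D_X(s,Ts)=(s',Ts')+\big(0,\Phi(X,s)\big),
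\end{equation}
where
\[
s'=\nabla_Xs+X\times Ts,\qquad \Phi(X,s)=(\nabla_XT)s-T(X\times Ts)+\cR(X\times s).
\]
For a vector field $s\perp e$, we have
\begin{equation}\label{e:s}
\la s',e\ra=-\la s,T(X\times e)\ra-\la Ts,X\times e\ra=-2b\la s,X\times e\ra .
\end{equation}
If also $X\perp e$, then $\nabla_Xe\times s$ and $X\times Ts$ are multiples of $e$, so
\begin{equation}\label{e:Phi}
\Phi(X,s)\equiv X(a)\,e\times s+X(b)\,s+\cR(X\times s)\pmod{\R e}.
\end{equation}

If $b\neq0$, then $T=b\,\id$ is constant and $\Phi(X,s)=(\cR-b^2)(X\times s)\in\R e$ by \eqref{e:curv}. If $b=0$ and $s\perp e$, then $s'\perp e$ by \eqref{e:s}. In this case $\Phi(X,s)\in\R e$ for $X\perp e$, by \eqref{e:Phi} and \eqref{e:curv}, while $\Phi(e,s)=(e(a)+a^2+K)\,e\times s=0$. So $P$ is parallel in both cases.

The section $(0,e)$ and its first derivatives span the elements of $P$ with $s\perp e$. If $b\neq0$, one more derivative gives the missing direction, by \eqref{e:s}. Since $H$ is parallel, the second assertion follows.
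\end{proof}

\begin{lemma}\label{l:sum}
Let $e,\hat e$ be axes near $x,\hat x$, and let $q=(x,\hat x;A)\in\cO$.
\begin{itemize}
\item[(i)] If $b\neq\hat b$, then $P_q+\hat P_q=E_q\oplus E_q$.
\item[(ii)] Let $b=\hat b$. If $(\hat e,\hat a)=\pm(e,a)$ at $q$, then $P_q=\hat P_q$. Otherwise $\dim(P_q+\hat P_q)=5$.
\item[(iii)] If $\hat e=\pm e$ near $q$ in $\cO$, then $b=\hat b$ and $(\hat e,\hat a)=\pm(e,a)$ at $q$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $b\neq0$; the case $\hat b\neq0$ is symmetric. Then $P_q$ contains the three-dimensional kernel of $(s,w)\mapsto w-bs$, and this map sends $P_q+\hat P_q$ onto
\[
\R e+\R\hat e+(\hat T-b)(\hat e^\perp).
\]
The endomorphism $\hat T-b$ of $\hat e^\perp$ is invertible if $\hat b\neq b$. If $\hat b=b$, it is zero, because $a=\hat a=0$. This proves (i), and (ii) for $b\neq0$.

Let $b=\hat b=0$. If $\hat e=\epsilon e$ with $\epsilon=\pm1$, then $P_q=\hat P_q$ when $\hat a=\epsilon a$, and $P_q+\hat P_q=e^\perp\oplus E_q$ otherwise. If $\hat e\neq\pm e$, then the elements of $P_q\cap\hat P_q$ correspond to the solutions of
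\[
Ts-\hat Ts=\hat t\hat e-te,\qquad s\in\R(e\times\hat e).
\]
The left side is orthogonal to $e\times\hat e$, so each $s$ gives exactly one pair $(t,\hat t)$. The intersection is thus a line, and the sum has dimension $5$.

For (iii), differentiate $\hat e=\pm e$ along $\RDist$, where $\nabla=\hat\nabla$, and use \eqref{e:axis}.
\end{proof}

\subsection{Proof of Theorem \ref{t:1}}

Assume that $\cO$ is not open. The points of $\cO$ at which one of (a), (b), (c) holds form an open set. It is therefore enough to find one such point in a given non-empty open set $W\subset\cO$, and we may shrink $W$ at will. We always keep it connected.

By semicontinuity, we may assume that $\dim V$ and the numbers of distinct eigenvalues of $\cR$ and of $\hat\cR$ are constant on $W$. Then $V$, the eigenvalues and the eigenspaces are smooth there. By Proposition \ref{p:H} and Corollary \ref{c:open},
\begin{equation}\label{e:V}
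\im\Rol_q\subset V_q\neq E_q\qquad\text{for all }q\in W.
\end{equation}

\subsubsection{Construction of an Axis}

\begin{lemma}\label{l:find}
Suppose that $V\neq0$ and that $\cR$ is not scalar on $W$. After shrinking $W$, there is a unit vector field $e$ on $\pi(W)$ such that $e\in V$ on $W$.
\end{lemma}

\begin{proof}
Let $u$ be a local section of $V^\perp$. Since $\Rol$ is symmetric, \eqref{e:V} gives $\cR u=\hat\cR u$. For $v\in V_q$, the vector $Z$ with $(\theta,\sigma,\omega)(Z)=(0,0,v)$ is tangent to $\cO$. It moves neither contact point, so $\nabla_Z\cR=0$ and $\hat\nabla_Z\hat\cR=0$. Differentiate $\la\cR u,u\ra=\la\hat\cR u,u\ra$ along $Z$, using $\nabla$ on the left and $\hat\nabla$ on the right. We get $\la\cR u,\nabla_Zu\ra=\la\cR u,\hat\nabla_Zu\ra$, that is,
\begin{equation}\label{e:key}
\la\cR u,v\times u\ra=0\qquad\text{for }u\in V^\perp,\ v\in V.
\end{equation}

If $\dim V=2$, this says that the line $V^\perp$ lies in an eigenspace of $\cR$. By continuity, it lies in the same eigenbundle throughout $W$. Take for $e$ a local unit section of another eigenbundle of $\cR$ on $M$.

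If $V_q=\R v$, then \eqref{e:key} says that $\la\cR u,u\ra$ has a constant value $k$ on the unit circle of $v^\perp$. The non-zero quadratic form $\la(\cR-k)\,\cdot,\cdot\ra$ vanishes on $v^\perp$, so it is the product of $\la v,\cdot\ra$ and another linear form. In particular it is degenerate, and $k$ is an eigenvalue of $\cR$. Hence $x=\pi(q)$ leaves only finitely many possibilities for the line $V_q$, at most two for each eigenvalue. Shrink $W$ so that the submersion $\pi|_W$ has connected fibres. Then $V$ is constant on the fibres, so it comes from a smooth line field on $\pi(W)$. Take for $e$ a local unit section of this line field.
\end{proof}

\begin{lemma}\label{l:axis}
A unit vector field $e$ on $\pi(W)$ such that $e\in V$ on $W$ is an axis.
\end{lemma}

\begin{proof}
Let $\cS$ be the space of pairs $(s,w)$ of vector fields on $\pi(W)$ which lie in $H$ at every point of $W$. It is stable under every $\D_X$, by Proposition \ref{p:H}, and under $J(s,w)=(e\times s,e\times w)$, by Lemma \ref{l:br}(ii). Moreover,
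\begin{equation}\label{e:S}
(0,w)\in\cS\quad\Longrightarrow\quad w\in\R e\ \text{at every point},
\end{equation}
since otherwise $e$, $w$ and $e\times w$ would span $E_q$ at some $q\in W$, contrary to \eqref{e:V}.

We apply \eqref{e:S} three times. The first two elements of $\cS$ are
\[
\D_e(0,e)=(0,\nabla_ee),\qquad \D_{e\times X}(0,e)-J\,\D_X(0,e)=(0,\ \nabla_{e\times X}e-e\times\nabla_Xe).
\]
Their second components are orthogonal to $e$, so they vanish. Thus $\nabla e$ annihilates $e$ and commutes with the quarter turn of $e^\perp$. This means that \eqref{e:axis} holds for some functions $a,b$.

By \eqref{e:DP}, $\cS$ now contains $(s,Ts)$ for every vector field $s\perp e$. Differentiate this pair in the direction $X=s$. Then $s'\perp e$ by \eqref{e:s}, so $(0,\Phi(s,s))\in\cS$. By \eqref{e:S} and \eqref{e:Phi}, $s(a)\,e\times s+s(b)\,s=0$. Hence $s(a)=s(b)=0$.
\end{proof}

\subsubsection{Matching the Two Manifolds}

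If $V=0$, or if $\cR$ and $\hat\cR$ are both scalar, then $\Rol=0$ on $W$ by \eqref{e:V}. By Lemma \ref{l:br}(i), $\RDist$ is then involutive on $W$. For a small integral manifold $L$, the differential of $\hat\pi\circ(\pi|_L)^{-1}$ at $x$ is $A$, where $(x,\hat x;A)\in L$. This map is an isometry, and (a) holds.

Otherwise $V\neq0$ and, by symmetry, we may assume that $\cR$ is not scalar. Lemmas \ref{l:find} and \ref{l:axis} give an axis $e\in V$. In the same way, either $\hat\cR=\hat K\,\id$ is scalar, or there is an axis $\hat e\in V$ on $\hat\pi(W)$. In both cases, \eqref{e:curv} shows that $\Rol-(K-\hat K)\,\id$ takes its values in $V$. So \eqref{e:V} gives
\begin{equation}\label{e:KK}
K=\hat K\qquad\text{on }W.
\end{equation}

Suppose that $\hat\cR$ is scalar. Then $\hat\pi(W)$ has constant curvature, and $K$ equals that constant. By Lemma \ref{l:app}(ii) and (iii), we are in case (b) if $b\neq0$, and in case (c)(B) if $b=0$.

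Suppose now that there are two axes. Lemma \ref{l:P} gives $P+\hat P\subset H\neq E\oplus E$, so $b=\hat b$ by Lemma \ref{l:sum}(i). If $b\neq0$, then (b) holds with $\beta=|b|$. If $b=0$, then both manifolds are locally warped products, with $e=\partial_r$ and $\hat e=\partial_{\hat r}$. There are two possibilities.
\begin{itemize}
\item One has $\hat e\neq\pm e$ somewhere and hence, after shrinking, on all of $W$. Differentiating \eqref{e:KK} along $\RDist$ gives $K'(r)\,e=\hat K'(\hat r)\,\hat e$. So $K$ and $\hat K$ are equal constants. After translating $r$ and $\hat r$ and restricting them to a common interval, we obtain (c)(B).
\item One has $\hat e=\pm e$ on $W$. Replacing $\hat r$ by $-\hat r$ if necessary, we have $\hat e=e$, and then $\hat a=a$ on $W$ by Lemma \ref{l:sum}(iii). Normalize $r=\hat r=0$ at a point of $W$, and roll from that point with velocity $e$. Along this curve $r=\hat r=t$, so $f'/f=\hat f'/\hat f$ near $0$. This is (c)(A).
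\end{itemize}
Theorem \ref{t:1} is proved. \qed

\subsection{Proof of Theorem \ref{t:2}}

We determine the bundle $H$ itself.

\begin{proposition}\label{p:main}
Let $e,\hat e$ be axes on $M,\hM$ such that $K=\hat K$ on $\cO$, and suppose that $\cO$ is not an integral manifold of $\RDist$. Then
\[
H=\begin{cases}
P&\text{if $\hM^\circ$ has constant curvature},\\
\hat P&\text{if $M^\circ$ has constant curvature},\\
P+\hat P&\text{if neither has constant curvature}.
\end{cases}
\]
\end{proposition}

\begin{proof}
By \eqref{e:curv}, on $\cO$ we have
\begin{equation}\label{e:Rol}
\Rol=\mu\,e\otimes e-\hat\mu\,\hat e\otimes\hat e .
\end{equation}
The set $M^\circ$ has constant curvature if and only if $\mu$ vanishes on $\cO$, and likewise for $\hM^\circ$. By Corollary \ref{c:open}, $\Rol$ does not vanish identically, so $\mu$ and $\hat\mu$ do not both vanish on $\cO$.

\emph{Upper bounds.} If $\hat\mu=0$ on $\cO$, then $H\subset P$ by Proposition \ref{p:H} and Lemma \ref{l:P}. Symmetrically, $H\subset\hat P$ if $\mu=0$ on $\cO$. In general, $H\subset P+\hat P$ follows in the same way once we know that $P+\hat P$ is a parallel subbundle.

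Along a smooth rolling curve, let $p_1,\dots,p_m$ consist of a $\D$-parallel frame of $P$ and a $\hat\D$-parallel frame of $\hat P$. By \eqref{e:diff} and \eqref{e:Rol}, the $\D$-derivative of each $p_i$ is a smooth combination of $(0,e)$ and $(0,\hat e)$, hence of the $p_j$. For a $\D$-parallel covector $\lambda$, the functions $\lambda(p_i)$ therefore solve a homogeneous linear differential system. If they all vanish at one time, they vanish at all times. So $P+\hat P$ is invariant under transport, and in particular it has constant rank on $\cO$.

\emph{Lower bounds.} By symmetry, it remains to prove that $P\subset H$ if the open set $W=\{\mu\neq0\}\subset\cO$ is not empty. Both bundles are parallel. By Lemma \ref{l:P}, it is thus enough to find a non-empty open subset of $\cO$ on which $e\in\im\Rol$.

At a point of $W$ where $\hat e\neq\pm e$, apply \eqref{e:Rol} to a vector orthogonal to $\hat e$ but not to $e$. This gives $e\in\im\Rol$, and such points form an open set. If there are none, then $P=\hat P$ on $W$ by Lemma \ref{l:sum}, and hence on $\cO$, because $P+\hat P$ has constant rank. Then $\hat e=\pm e$ everywhere, and $\im\Rol=\R e$ on the non-empty open set where $\Rol\neq0$.
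\end{proof}

In Theorem \ref{t:2}, the axes are $E_2,\hat E_2$ in part (a) and $\partial_r,\partial_{\hat r}$ in part (b), and always $b=\hat b$. In (a) and (b)(B), $K$ and $\hat K$ are the same constant.

We check that $K=\hat K$ on $\cO$ in (b)(A) as well. The functions $(f'/f)(r_0+\cdot)$ and $(\hat f'/\hat f)(\hat r_0+\cdot)$ glue to a function $\alpha$ on $(I-r_0)\cup(\hat I-\hat r_0)$. Along a rolling curve $q(t)$ starting at $q_0$, with $X=\theta(\dot q)$, both $(r-r_0,e)$ and $(\hat r-\hat r_0,\hat e)$ solve
\[
\dot\rho=\la X,v\ra,\qquad \nabla_{\dot q}v=\alpha(\rho)\big(X-\la X,v\ra v\big),
\]
with the same initial value. They therefore coincide, and $K=-(\alpha'+\alpha^2)(r-r_0)=\hat K$.

Proposition \ref{p:main} now applies in every case, and we evaluate $\dim\cO=3+\rank H$ at $q_0$ by Lemma \ref{l:sum}(ii). If $(\hat e,\hat a)=\pm(e,a)$ at $q_0$, or if one of $M^\circ,\hM^\circ$ has constant curvature, then $\dim\cO=3+\rank P$. This number is $7$ in (a)(A) and (a)(B), and $6$ in (b)(A), (B1) and (B2). In the remaining cases, (a)(C) and (B3), $\dim\cO=3+5=8$. Theorem \ref{t:2} is proved. \qed

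\begin{remark}\label{r:or}
Let $M$ be the Heisenberg group with a left-invariant metric. It is of class $\cM_\beta$ with $\beta\neq0$, and $\mu$ vanishes nowhere. Let $\hM$ be the same manifold with the opposite orientation, so that $\hat b=-b$ and $\hat K=K$. By \eqref{e:Rol} and Lemma \ref{l:sum}(iii), $\Rol$ cannot vanish on an orbit. Proposition \ref{p:main} and Lemma \ref{l:sum}(i) then show that all orbits are open. The orientation condition in Theorem \ref{t:2}(a) can therefore not be dropped.
\end{remark}

\appendix

\section{Manifolds with an Axis}\label{s:app}

The following facts are known; compare \cite[Appendix D]{CK} and, for the warped product, \cite{Hiepko}.

\begin{lemma}\label{l:app}
\begin{itemize}
\item[(i)] For an axis $e$, the function $b$ is constant, $ab=0$, and \eqref{e:curv} holds.
\item[(ii)] If $b\neq0$, the manifold is locally of class $\cM_{|b|}$. If $b=0$, it is locally a warped product with $e=\partial_r$ and $a=f'/f$.
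\item[(iii)] A manifold of constant curvature $K$ is locally a warped product with $f''=-Kf$. If $K=\beta^2>0$, it is also locally of class $\cM_\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $SX=\nabla_Xe$, so that $R(X,Y)e=(\nabla_XS)Y-(\nabla_YS)X$. Let $X,Y$ be vector fields orthogonal to $e$. Then $(\nabla_XS)Y=-a\la Y,SX\ra e+b\,Y\times SX$ is a multiple of $e$. Since $R(X,Y)e\perp e$, it follows that $R(X,Y)e=0$, which means that $e$ is an eigenvector of $\cR$. Next,
\[
R(X,e)e=-S^2X-(\nabla_eS)X=\big(b^2-a^2-e(a)\big)X-\big(e(b)+2ab\big)\,X\times e .
\]
The map $X\mapsto R(X,e)e$ is symmetric, so $e(b)+2ab=0$. Also, every plane containing $e$ has curvature $K$, which gives \eqref{e:curv}. Finally, \eqref{e:axis} gives $\la[X,Y],e\ra=2b\la X\times Y,e\ra$. From $[X,Y](b)=0$ we then get $b\,e(b)=0$. Hence $d(b^2)=0$, so $b$ is constant and $ab=0$.

(ii) If $b\neq0$, then $a=0$, and we complete $E_2=e$ to a local orthonormal frame, oriented according to the sign of $b$. If $b=0$, then $S$ is symmetric, so locally $e$ is the gradient of a function $r$, and $a=a(r)$. The flow of $e$ puts the metric in the form $dr^2+h_r$, where the $h_r$ are metrics on one level surface. Equation \eqref{e:axis} becomes $\partial_rh_r=2a\,h_r$, so $h_r=f(r)^2h$ with $f'/f=a$.

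(iii) For the first assertion, use polar coordinates centred at a nearby point. For the second, regard the sphere of curvature $\beta^2$ as $\mathrm{SU}(2)$ with a bi-invariant metric. Left-invariant fields $X$ and $e$, with $|e|=1$, satisfy $\nabla_Xe=\frac12[X,e]=\pm\beta\,X\times e$.
\end{proof}

\end{document}
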